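\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Independent trials with Poisson spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{scale invariant Poisson process, spacings, Feller coupling, Bernoulli trials, characterization, relative entropy.}
\subjclass[2020]{60G55, 60C05, 62E10}

\newtheorem*{thma}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\def\eps{\varepsilon}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\N{{\mathbb{N}}}
\def\Cc{{\mathcal{C}}}
\def\Ec{{\mathcal{E}}}
\def\Gc{{\mathcal{G}}}
\def\Tc{{\mathcal{T}}}
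\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}
\def\supp{\mathrm{supp}\,}

\begin{document}

\begin{abstract}
The spacings of the Poisson process on $(0,\infty)$ with intensity $\theta\,\dd x/x$ form a copy of the process itself. We prove that no other Poisson process has this property. The intensity is only assumed to be locally finite.

More generally, we determine all the random subsets of $(0,\infty)$, generated by independent trials with no sure success, whose spacings form a Poisson process. They are the scale invariant Poisson processes and, up to a change of scale, the Bernoulli sequences of the Feller coupling for the Ewens sampling formula.

We also show that for intensities comparable to $\dd x/x$, equality of the mean numbers of points and of spacings already forces scale invariance.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let us first recall what the \emph{spacings} of a set are. Throughout, $Z$ is a subset of $(0,\infty)$ with finitely many points in each compact subset of $(0,\infty)$. The points may accumulate at the origin. Likewise, a measure is \emph{locally finite} if it is finite on the compact subsets of $(0,\infty)$.

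\begin{definition}[Spacings]\rm
The \emph{gaps} of $Z$ are the connected components of $(0,\infty)\setminus Z$, and its \emph{spacings} are the lengths of the bounded gaps. We write $N(A)$ for the number of spacings in $A\subset(0,\infty)$, counted with multiplicity.
\end{definition}

Thus if $Z$ has a smallest point, its distance from the origin counts as a spacing.

A Poisson point process (PPP) on $(0,\infty)$ is called \emph{scale invariant} if its intensity is $\theta\,\dd x/x$ with $\theta>0$. Such a process has the same law as its spacings. This fact is used in couplings for random permutations and for the prime factors of a random integer \cite{A2002,ABT2006}. The problem of describing the random sets that are distributed like their own spacings goes back to Arratia's survey~\cite{A1998}. We settle its Poisson case.

\begin{question}\label{q1}
Is there a PPP, other than the scale invariant ones, that has the same law as its spacings?
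\end{question}

There is a discrete counterpart. In the Feller coupling, the spacings between the successes of certain independent Bernoulli trials occur in independent Poisson numbers, and one may ask which success probabilities have this effect. The next definition covers both settings.

\begin{definition}[Independent set]\label{def.ind}\rm
Let $\Lambda$ be a locally finite measure on $(0,\infty)$ without atoms. Let $p_x\in[0,1)$, $x>0$, be numbers that are summable over every compact subset of $(0,\infty)$. An \emph{independent set} is the union of a PPP with intensity $\Lambda$ and of a set containing each $x$ with probability $p_x$, all the choices being independent. Its \emph{odds measure} is the locally finite measure
$$
w:=\Lambda+\sum_x\frac{p_x}{1-p_x}\,\delta_x .
$$
\end{definition}

\begin{remark}\rm
By Kingman's description of completely random measures~\cite{K1967}, these are all the locally finite random sets whose restrictions to disjoint Borel sets are independent and which contain no given point almost surely. We will only use the explicit form in Definition~\ref{def.ind}.$\hfill\diamond$
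\end{remark}

We say that $Z$ has \emph{Poisson spacings} if $N$ is a Poisson random measure with a locally finite intensity $\nu$. The measure $\nu$ may have atoms.

\begin{question}\label{q2}
Which independent sets have Poisson spacings?
\end{question}

The empty set is a trivial answer to both questions, and we discard it.

\begin{assumption}[Non-triviality]
From now on, $Z$ is non-empty with positive probability, that is, $w\ne0$.
\end{assumption}

\section{Review of relevant literature}
\subsection{The two known families}
The following facts provide examples for Question~\ref{q2}.

\begin{thma}
Let $\theta>0$.
\begin{itemize}
\item[(i)] (Scale invariant spacing lemma; \cite{A1998} and \cite[Lemma 7.1]{ABT2006}.) If $Z$ is a PPP with intensity $\theta\,\dd x/x$, then so is $N$.
\item[(ii)] (Feller coupling; \cite{ABT1992}.) Let $Z$ contain each $k=1,2,\dots$ independently with probability $\theta/(\theta+k)$. Then the variables $N(\{k\})$ are independent and Poisson, with means $\theta/k$.
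\end{itemize}
\end{thma}

Gnedin~\cite{G2008} relates (i) to the records of a planar Poisson process. For the history of (ii), including Ignatov's work on the case $\theta=1$, see Najnudel and Pitman~\cite{NP2020}. For other success probabilities of harmonic type, the numbers of spacings are mixtures of independent Poisson variables \cite{H2007,HSS2009}.

\subsection{Earlier characterizations}
The closest converse statement that we know is due to Nacu~\cite{N2006}. Among the exchangeable random partitions of the positive integers, only the Ewens partitions have independent indicators for the least elements of their blocks. There, exchangeability is part of the hypothesis. In Question~\ref{q2} no symmetry is assumed, and only the unordered collection of spacings is observed. For related properties of the scale invariant PPP, see Pitman and You~\cite{PY2021}. To our knowledge, no converse to either part of Theorem~A has been proved for general independent trials.

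\section{Our main results}
\subsection{Poisson spacings}
Our first result says that the list in Theorem~A is complete.

\begin{theorem}[Classification]\label{main}
An independent set $Z$ has Poisson spacings if and only if one of the following holds.
\begin{itemize}
\item[{\sf(a)}] For some $\theta>0$, $Z$ is a PPP with intensity $\theta\,\dd x/x$.
\item[{\sf(b)}] For some $\theta,d>0$, we have $Z\subset\{d,2d,\dots\}$ and $\P(kd\in Z)=\theta/(\theta+k)$ for all $k\ge1$.
\end{itemize}
In both cases $\nu=w$.
\end{theorem}

In particular, the answer to Question~\ref{q1} is negative.

\begin{corollary}[Converse of the spacing lemma]\label{cor.ppp}
Let $\Pi$ be a PPP on $(0,\infty)$ with a non-zero, locally finite intensity. If the spacings of its set of points have the same law as $\Pi$, then $\Pi$ is scale invariant.
\end{corollary}

\begin{corollary}[Converse of the Feller coupling]\label{cor.feller}
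Let $\xi_0=1$, and let $\xi_1,\xi_2,\dots$ be independent Bernoulli variables with parameters $p_k<1$, where $p_1>0$. Let $C_k$ be the number of pairs of consecutive successes at distance $k$. If $C_1,C_2,\dots$ are independent Poisson variables with finite means, then $p_k=\theta/(\theta+k)$ for all $k$, with some $\theta>0$.
\end{corollary}

\subsection{When the first moment is enough}
For intensities comparable to the scale invariant one, the hypothesis of Corollary~\ref{cor.ppp} can be weakened considerably.

\begin{theorem}[Equality of the means]\label{mean}
Let $Z$ be a PPP with intensity $\Lambda(\dd x)=m(x)\,\dd x/x$, where $m$ is measurable and
\begin{equation}\label{bounds}
0<\alpha\le m(x)\le\beta<\infty,\qquad x>0.
\end{equation}
If $\E N(A)=\Lambda(A)$ for all Borel sets $A$, then $m$ is almost everywhere constant.
\end{theorem}

\section{Examples and open problems}
We illustrate the scope of Theorem~\ref{mean} with two examples.

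\begin{example}[Discrete scale invariance]\rm
Let $m$ be positive, continuous and non-constant, with $m(2x)=m(x)$. The law of $Z$ is invariant under doubling, and hence so is the law of $N$. By Theorem~\ref{mean}, their intensities are nevertheless different.
\end{example}

\begin{example}[Record times]\rm
Let $Z$ contain each integer $k\ge1$ independently with probability $1/k$. Apply Theorem~A(ii) with $\theta=1$ after a shift by one. The mean number of pairs of consecutive points of $Z$ at distance $k$ is then $1/k=\P(k\in Z)$. This number is Poisson, whereas the indicator of $\{k\in Z\}$ is Bernoulli. So for general random sets, equality of the means does not imply equality of the laws.
\end{example}

Our results do not address random sets with dependent points, for which the problem from the Introduction is not solved here. Two further questions remain.

\begin{problem}[Unbounded densities]\rm
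Can condition~\eqref{bounds} be dropped from Theorem~\ref{mean}?
\end{problem}

\begin{problem}[Mixtures]\rm
For which independent sets is $N$ a mixture of Poisson processes?
\end{problem}

\section{Proofs}
We begin with two preparatory subsections. We then show that Poisson spacings force a quadratic identity for $w$, and obtain Theorem~\ref{main} by solving it. The proof of Theorem~\ref{mean} comes last and is independent of the rest.

\subsection{Preparation I: Erasing points}
Let $Z$ be an independent set, and let $J$ be an interval with compact closure in $(0,\infty)$. Let $W_J$ be the measure on the finite subsets of $J$ that gives mass $1$ to the empty set and equals $w(\dd x_1)\cdots w(\dd x_n)$ on the sets $\{x_1<\dots<x_n\}$. From Definition~\ref{def.ind},
\begin{equation}\label{law}
\mathsf{Law}(Z\cap J)=\P(Z\cap J=\emptyset)\cdot W_J .
\end{equation}
The total mass of $W_J$ is at least $1+w(J)$, so
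\begin{equation}\label{void}
\P(Z\cap J=\emptyset)\le\frac1{1+w(J)} .
\end{equation}
The $W_J$-mass of the sets with at least $k$ points is at most
$$
r_k(J):=\sum_{n\ge k}\frac{w(J)^n}{n!}.
$$

\begin{lemma}[Erasing]\label{erase}
For every measurable family $\Cc$ of configurations and every $k\ge1$,
$$
\P\big(|Z\cap J|\ge k,\ Z\setminus J\in\Cc\big)\le r_k(J)\,\P(Z\in\Cc).
$$
\end{lemma}
\begin{proof}
By independence and~\eqref{law}, the left-hand side is at most
$$
r_k(J)\,\P(Z\cap J=\emptyset)\,\P(Z\setminus J\in\Cc)=r_k(J)\,\P(Z\cap J=\emptyset,\ Z\in\Cc).\qedhere
$$
\end{proof}

\subsection{Preparation II: Windows of small mass}
\begin{lemma}\label{window}
If an independent set has Poisson spacings, then for every $\ell>0$,
$$
\liminf_{b\to\infty}w([b,b+\ell])=0 .
$$
\end{lemma}
\begin{proof}
Suppose instead that $w([x,x+\ell])\ge\gamma>0$ for all $x\ge x_0>0$. By~\eqref{void} and independence, $Z$ is a.s.\ unbounded, so all its gaps are bounded.

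Fix $\eps>0$. Let $v(x,t):=\P(Z\cap(x,x+t]=\emptyset)$ and $\mu(A):=\E|Z\cap A|$. By~\eqref{void}, we have $v(x,\eps+\ell+1)\le v(x,\eps)/(1+\gamma)$ for $x\ge x_0$. Therefore Lemma~\ref{standard}(i) of the Appendix gives
$$
\frac{\gamma}{1+\gamma}\int_{[x_0,\infty)}v(x,\eps)\,\mu(\dd x)\le\nu\big((\eps,\eps+\ell+1]\big)<\infty .
$$
The integral is the mean number of gaps longer than $\eps$ that start in $[x_0,\infty)$. At most $1+x_0/\eps$ such gaps start earlier. Hence, for every $\eps>0$, a.s.\ only finitely many gaps are longer than $\eps$.

It follows that a.s.\ only finitely many of the cells $(k\eps,(k+1)\eps]$, $k\ge1$, contain no point of $Z$. The cells are independent, so by the second Borel--Cantelli lemma the probabilities that they are empty have a finite sum $s$. A gap longer than $4\eps$ contains at least two cells. A union bound over the choices of $2n$ empty cells now yields
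$$
\P\big(N((4\eps,\infty))\ge n\big)\le\frac{s^{2n}}{(2n)!},\qquad n\ge1 .
$$
For small $\eps$, however, $N((4\eps,\infty))$ is a Poisson variable with some mean $r\in(0,\infty)$. The left-hand side is then at least $e^{-r}r^n/n!$, which is a contradiction for large $n$.
\end{proof}

\subsection{A quadratic identity for the odds measure}
\begin{proposition}\label{quad}
If an independent set has Poisson spacings, then for every continuous real function $h$ with compact support in $(0,\infty)$,
\begin{equation}\label{identity}
\iint_{x<x'}h(x)\,h(x'-x)\,w(\dd x)\,w(\dd x')=\frac12\left(\int h\,\dd w\right)^2 .
\end{equation}
\end{proposition}

\begin{proof}
{\sf STRATEGY OF THE PROOF:} We forbid spacings in two wide ranges, one below and one above the support of $h$. As $N$ is Poisson, this does not affect the spacings seen by $h$. It does, however, cut $Z$ into two independent pieces, and the left piece has an explicit limit law. We then use the argument behind Raikov's theorem~\cite{R1938}, that the factors of a Poisson law are Poisson.

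\medskip
Choose $0<\eps<a$ with $\supp h\subset(\eps,a)$ and $\eps<1$, and put $I:=(\eps,a]$. We use three parameters $n\in\N$, $b$ and $\delta$, where
$$
c:=na+2,\qquad b\ge2c,\qquad 0<\delta<\eps/2 .
$$
Call a gap \emph{tiny} if its length is at most $\delta$, \emph{medium} if its length is in $I$, and \emph{long} if its length exceeds $b$. An unbounded gap is long. We use the same words for spacings. Define the events
\begin{align*}
\Cc&:=\{\text{every gap is tiny, medium or long}\}=\big\{N\big((\delta,\eps]\cup(a,b]\big)=0\big\},\\
\Ec&:=\{Z\cap[c,b+c]=\emptyset\}.
\end{align*}
Since $N$ is Poisson, $\P(\Cc)>0$ and the medium spacings are independent of $\Cc$.

\medskip
\noindent{\sf STEP 1:} With $k:=\lfloor1/\delta\rfloor-1$, we claim that
\begin{equation}\label{cut}
\P(\Ec^c\mid\Cc)\le\P(N(I)>n)+r_k([1,b+2c])+r_1([b,b+2c]).
\end{equation}

The first term equals $\P(N(I)>n\mid\Cc)$. Erasing the points in $[1,b+2c]$ creates one long gap and leaves the gaps outside it unchanged, so it preserves $\Cc$. By Lemma~\ref{erase}, the second term therefore bounds the conditional probability that $[1,b+2c]$ contains at least $k$ points.

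Suppose now that $\Cc$ holds, that $N(I)\le n$, and that $[1,b+2c]$ contains fewer than $k$ points. At most $k$ gaps meet this interval. The tiny and medium ones among them have total length at most $k\delta+na<c-1$. Consequently $[1,c]$ meets a long gap $(s,s')$, and $[b+c,b+2c]$ meets a long gap $(t,t')$. Note that $s<c$ and $s'>b$.

If $s'>b+c$, then $\Ec$ holds. Otherwise the two gaps are different, and
$$
s<b<s'\le t<b+2c\le 2b<t' .
$$
In this case $[b,b+2c]$ contains the point $s'\in Z$. Erasing the points in $[b,b+2c]$ turns $(s,t')$ into a single long gap, so it preserves $\Cc$. By Lemma~\ref{erase}, the third term in~\eqref{cut} bounds the conditional probability of this case. This proves~\eqref{cut}.

\medskip
\noindent{\sf STEP 2:} Let $Z^-:=Z\cap(0,c)$ and $Z^+:=Z\cap(b+c,\infty)$. On $\Ec$, the gap containing $[c,b+c]$ is automatically long. Hence
$$
\Cc\cap\Ec=\Cc^-\cap\Ec\cap\Cc^+,
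$$
where $\Cc^-$ is the event that all the spacings of $Z^-$ are tiny or medium, and $\Cc^+$ depends on $Z^+$ only. Given $\Cc\cap\Ec$, the sets $Z^-$ and $Z^+$ are thus independent, and $Z^-$ has its law conditioned on $\Cc^-$.

For $z\in\mathbb C$, let $\pi(z)$ be the product of $zh(y)$ over all the medium spacings $y$. On $\Ec$, write $\pi=\pi^-\pi^+$, according to the side of $[c,b+c]$ on which the gaps lie. With $G^\pm(z):=\E[\pi^\pm(z)\mid\Cc\cap\Ec]$, we have
\begin{equation}\label{factor}
G^-(z)\,G^+(z)=\E[\pi(z)\mid\Cc\cap\Ec].
\end{equation}

Denote the left-hand side of~\eqref{identity} by $A_2$, and let $A_1:=\int h\,\dd w$. Write $G^-(z)=g_0+g_1z+g_2z^2+\cdots$. We claim that, for fixed $n\ge2$,
\begin{equation}\label{coeff}
\frac{g_1}{g_0}\to A_1\quad\text{and}\quad\frac{g_2}{g_0}\to A_2\qquad\text{as }\delta\to0 .
\end{equation}

Let $\Tc$ be the event that all the spacings of $Z\cap(0,\eps]$ are tiny. It contains both $\Cc$ and $\Cc^-$. Let $S$ be the largest point of $\{0\}\cup(Z\cap(0,\eps])$, and let $0<\eta<\eps$. On $\Tc\cap\{S>\eta\}$, the interval $[\eta/2,\eps]$ contains at least $\eta/(2\delta)-1$ points, and erasing them preserves $\Tc$. So Lemma~\ref{erase} shows that
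\begin{equation}\label{Szero}
\P(S>\eta\mid\Tc)\to0\qquad\text{as }\delta\to0 .
\end{equation}

Next, apply~\eqref{law} to $J=(\eps,c)$. Up to a positive factor that does not depend on $z$, the function $G^-(z)$ equals $\E[\Phi_\delta(z,S)\mid\Tc]$, where
$$
\Phi_\delta(z,s):=1+\sum_{q\ge1}\ \int\limits_{\eps<x_1<\dots<x_q<c}\ \prod_{i=1}^q\big(\one_{(0,\delta]}+zh\big)(x_i-x_{i-1})\,w(\dd x_i),\qquad x_0:=s .
$$
The integrand is bounded by $(1+|z|\,\|h\|_\infty)^q$, and the $q$th domain has mass at most $w(J)^q/q!$. By dominated convergence, as $\delta\to0$ and $s\to0$, the functions $\Phi_\delta(\cdot,s)$ converge locally uniformly to
$$
1+\sum_{q\ge1}z^q\int\limits_{\eps<x_1<\dots<x_q<c}\ \prod_{i=1}^qh(x_i-x_{i-1})\,w(\dd x_i),\qquad x_0:=0 .
$$
By~\eqref{Szero} and the same bound, so do the functions $\E[\Phi_\delta(\cdot,S)\mid\Tc]$. Since $c>2a$, the last series begins with $1+A_1z+A_2z^2$. This proves~\eqref{coeff}.

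\medskip
\noindent{\sf STEP 3:} For each $n\ge2$, use Lemma~\ref{window} to choose $b\ge2c$ with $r_1([b,b+2c])<1/n$. Then choose $\delta$ so small that $r_k([1,b+2c])<1/n$ and that both ratios in~\eqref{coeff} are within $1/n$ of their limits. Denote the resulting objects by $\Cc_n$, $\Ec_n$ and $G_n^\pm$. By~\eqref{cut}, $\P(\Ec_n\mid\Cc_n)\to1$.

The law of $\pi(z)$ given $\Cc_n$ is its unconditional law, and it has a finite second moment. By~\eqref{factor} and the Cauchy--Schwarz inequality,
\begin{equation}\label{product}
G_n^-(z)\,G_n^+(z)\to\E\pi(z)=\exp\left(z\int h\,\dd\nu-\nu(I)\right).
\end{equation}
Moreover, as soon as $\P(\Ec_n\mid\Cc_n)\ge1/2$,
\begin{equation}\label{growth}
|G_n^\pm(z)|\le2\,\E\big(1+|z|\,\|h\|_\infty\big)^{N(I)}=2\exp\big(|z|\,\|h\|_\infty\,\nu(I)\big).
\end{equation}
By Montel's theorem, along a subsequence both $G_n^-$ and $G_n^+$ converge locally uniformly to entire functions. Let $G$ be the limit of $G_n^-$. It has no zeros by~\eqref{product}, and it satisfies the bound~\eqref{growth}. By Lemma~\ref{standard}(ii), $G(z)=G(0)e^{Az}$ for some constant $A$. Comparing Taylor coefficients gives $A_1=A$ and $A_2=A^2/2$, which is~\eqref{identity}.
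\end{proof}

\subsection{Proof of Theorem~\ref{main}}
In case {\sf(a)} we have $w=\theta\,\dd x/x$, and in case {\sf(b)} we have $w=\sum_k(\theta/k)\delta_{kd}$. So the ``if'' part and the equality $\nu=w$ are Theorem~A.

Conversely, assume that $Z$ has Poisson spacings. Let $\kappa$ be the image of $w\otimes w$, restricted to $\{x<x'\}$, under the map $(x,x')\mapsto(x,x'-x)$. Let $\kappa^*$ be obtained from $\kappa$ by exchanging the coordinates. Polarizing~\eqref{identity}, we get
\begin{equation}\label{measure}
\kappa+\kappa^*=w\otimes w\qquad\text{on }(0,\infty)^2 .
\end{equation}
Define
$$
H:=\{x\ge0:\ w(x+A)\le w(A)\text{ for all Borel }A\subset(0,\infty)\}.
$$
This set is closed under addition. For a continuous $h\ge0$ with compact support in $(0,\infty)$, extended by zero to the real line, the function
$$
D_h(x):=\int h\,\dd w-\int h(t-x)\,w(\dd t),\qquad x\ge0,
$$
is continuous. Since $H=\bigcap_h\{D_h\ge0\}$, the set $H$ is closed. By~\eqref{measure} we have $\kappa\le w\otimes w$, so $D_h\ge0$ holds $w$-a.e., and hence everywhere on $\supp w$. Thus
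$$
\supp w\subset H .
$$
Let $d:=\inf\supp w$.

\medskip
\noindent\underline{Case 1: $d=0$.} The closed semigroup $H$ has arbitrarily small positive elements, so $H=[0,\infty)$. Let $F$ be a function with $F(t)-F(s)=w((s,t])$ for $0<s<t$. Then $F$ is monotone and midpoint concave, hence concave. Therefore $w$ has a non-increasing, right-continuous density $\lambda$. Now~\eqref{measure} reads
$$
\big(\lambda(x)+\lambda(y)\big)\,\lambda(x+y)=\lambda(x)\,\lambda(y).
$$
This holds for almost all $x,y>0$, and so for all $x,y>0$ by right continuity. If $\lambda(x)>0$, then $\lambda(2x)=\lambda(x)/2>0$. As $\lambda$ is non-increasing and not identically zero, it is positive everywhere. The identity then says that the monotone function $1/\lambda$ is additive. Hence $\lambda(x)=\theta/x$, and {\sf(a)} holds.

\medskip
\noindent\underline{Case 2: $d>0$.} Then $d\in\supp w\subset H$. If $x\in\supp w$ and $x>d$, every small neighborhood $A$ of $x-d$ satisfies $w(A)\ge w(d+A)>0$, so $x-d\in\supp w$. Subtracting $d$ repeatedly, we see that $\supp w\subset\{d,2d,\dots\}$. Put $w_k:=w(\{kd\})$ and $\theta:=w_1>0$. Evaluating~\eqref{measure} at the point $(d,kd)$ gives
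$$
(w_1+w_k)\,w_{k+1}=w_1w_k .
$$
By induction $w_k=\theta/k$. Hence $\P(kd\in Z)=w_k/(1+w_k)=\theta/(\theta+k)$, and {\sf(b)} holds.$\hfill\qed$

\subsection{Proofs of the corollaries}
For Corollary~\ref{cor.ppp}, let $\Lambda'$ be the intensity of $\Pi$. The set of points of $\Pi$ is an independent set with $w(\{x\})=e^{\Lambda'(\{x\})}-1$, and it has Poisson spacings with $\nu=\Lambda'$. By Theorem~\ref{main}, $w=\Lambda'$. Since $e^t-1>t$ for $t>0$, there are no atoms, and we are in case {\sf(a)}.

For Corollary~\ref{cor.feller}, apply Theorem~\ref{main} to $Z=\{k\ge1:\xi_k=1\}$. We are in case {\sf(b)}, and $d=1$ because $p_1>0$.$\hfill\qed$

\subsection{Proof of Theorem~\ref{mean}}
We compare $Z$ with a scale invariant PPP by means of relative entropy. Passing to the spacings loses an amount of entropy that controls the oscillation of $m$, while equality of the means allows only a boundary loss. Below, $C$ and $c_0$ are positive constants that depend only on $\alpha$ and $\beta$ and may change from line to line.

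\subsubsection{STEP 1: The mean number of spacings}
By~\eqref{bounds}, the points of $Z$ accumulate at $0$ and at $\infty$. Lemma~\ref{standard}(i) and the substitution $x=uy$ show that $\E N(\dd y)=Tm(y)\,\dd y/y$, where
$$
Tm(y):=\int_0^\infty m(uy)\,m((1+u)y)\,\exp\left(-\int_u^{1+u}m(vy)\,\frac{\dd v}{v}\right)\frac{\dd u}{u(1+u)} .
$$
Our hypothesis is that $Tm=m$ a.e.

The exponential is at most $(u/(1+u))^\alpha$. Put
$$
\varrho(\dd u):=\left(\frac u{1+u}\right)^\alpha\frac{\dd u}{u(1+u)} .
$$
If $\tilde m$ also satisfies~\eqref{bounds} and $f:=|m-\tilde m|$, then changing one factor at a time gives
\begin{align}
|Tm(y)-T\tilde m(y)|&\le\int\left(\beta f(uy)+\beta f((1+u)y)+\beta^2\int_u^{1+u}f(vy)\,\frac{\dd v}v\right)\varrho(\dd u)\nonumber\\
&=:\int f(vy)\,K(\dd v).\label{local}
\end{align}
The measure $\varrho$ is finite and integrates every power of $|\log u|$. Therefore
\begin{equation}\label{Kmoment}
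\int(1+|\log v|)\,K(\dd v)<\infty .
\end{equation}

\subsubsection{STEP 2: The loss of entropy}
Fix $\theta\in[\alpha,\beta]$ and $j\in\N$, and let $U:=[2^{-j},2^j]$. Let $\tilde m$ equal $m$ on $U$ and $\theta$ elsewhere. Put $g:=\log(\tilde m/\theta)$, a function that vanishes outside $U$ and satisfies $|g|\le C$. For $k\in\mathbb Z$, define
$$
B_k:=(2^{k-1},2^{k+3}],\qquad V_k:=\int_{2^k}^{2^{k+2}}\!\!\int_{2^k}^{2^{k+2}}\big(m(x)-m(x')\big)^2\,\frac{\dd x}x\,\frac{\dd x'}{x'} .
$$
We claim that
\begin{equation}\label{loss}
\sum_{k:\,B_k\subset U}V_k\le C R_j(\theta),\quad\text{where}\quad R_j(\theta):=\int K(\dd v)\int\limits_{y\in U,\ vy\notin U}|m(vy)-\theta|\,\frac{\dd y}y .
\end{equation}

Let $P$ and $Q$ be the laws of the PPP's with intensities $\tilde m(x)\,\dd x/x$ and $\theta\,\dd x/x$. With $M:=\int(\tilde m-\theta)\,\dd x/x$, put
$$
L:=\exp\Big(\sum_{x\in Z}g(x)-M\Big)=\frac{\dd P}{\dd Q},\qquad L':=\exp\Big(\int g\,\dd N-M\Big).
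$$
By Theorem~A(i), $L'$ has the same law as $L$ under $Q$, so $\E_QL'=1$.

Consider the blocks $B_k\subset U$ with $k$ in a fixed residue class modulo $4$. They are disjoint. If such a block contains exactly three points $x_1<x_2<x_3$, we may replace $x_2$ by
$$
x_2^*:=x_1+x_3-x_2 .
$$
This exchanges two adjacent spacings and does not change $N$. Let $\Gc$ be the $\sigma$-field of the events that are invariant under each of these replacements, and let $L_\Gc:=\E_Q[L\mid\Gc]$. Since $L'$ is $\Gc$-measurable, $\E_P[L'/L_\Gc]=\E_QL'=1$. Jensen's inequality gives $\E_P\log L'\le\E_P\log L_\Gc$, and so
\begin{equation}\label{upper}
\E_P\log\frac L{L_\Gc}\le\E_P\log\frac L{L'}=\int_Ug\,(\tilde m-T\tilde m)\,\frac{\dd y}y=\int_Ug\,(Tm-T\tilde m)\,\frac{\dd y}y\le CR_j(\theta).
\end{equation}
Here we used that $\tilde m=m=Tm$ a.e.\ on $U$, and then~\eqref{local}.

The left-hand side of~\eqref{upper} is the mean relative entropy of the conditional laws given $\Gc$. The reflection $x_2\mapsto x_2^*$ preserves Lebesgue measure on ordered triples. Hence, given $\Gc$, the blocks with three points choose independently between $x_2$ and $x_2^*$, under both $P$ and $Q$. The probabilities of choosing $x_2$ are
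$$
q=\frac{1/x_2}{1/x_2+1/x_2^*}\quad\text{under }Q,\qquad p=\frac{q\,m(x_2)}{q\,m(x_2)+(1-q)\,m(x_2^*)}\quad\text{under }P .
$$
Since $1/17\le q\le16/17$, we have $|p-q|\ge c_0|m(x_2)-m(x_2^*)|$. Also, under $P$, the law of $Z\cap B_k$ restricted to three-point sets dominates $c_0\prod_i\dd x_i/x_i$. Relative entropy is additive over independent choices, so Lemma~\ref{standard}(iii) yields
\begin{equation}\label{lower}
\E_P\log\frac L{L_\Gc}\ge c_0\sum_k\ \int\limits_{\substack{x_1<x_2<x_3\\ x_1,x_2,x_3\in B_k}}\big(m(x_2)-m(x_2^*)\big)^2\,\prod_{i=1}^3\frac{\dd x_i}{x_i},
\end{equation}
where the sum is over the chosen blocks.

Use $(x_1,x_2,x_2^*)$ as new variables; the Jacobian is $1$. Any $x_1\in(2^{k-1},2^k)$ and $x_2,x_2^*\in(2^k,2^{k+2})$ are admissible, because then $x_2<x_3=x_2+x_2^*-x_1<2^{k+3}$. Hence the $k$th integral in~\eqref{lower} is at least $c_0V_k$. Combining this with~\eqref{upper} and summing over the four residue classes, we obtain~\eqref{loss}.

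\subsubsection{STEP 3: The two ends carry the same constant}
The set $\{y\in U:\ vy\notin U\}$ has $\dd y/y$-measure at most $|\log v|$. By~\eqref{Kmoment}, $R_j(\theta)$ is therefore bounded in $j$, and~\eqref{loss} gives $\sum_{k\in\mathbb Z}V_k<\infty$.

Let $\theta_k\in[\alpha,\beta]$ be the average of $m$ over $(2^k,2^{k+1})$ with respect to $\dd x/x$. By Jensen's inequality,
$$
\int_{2^k}^{2^{k+2}}(m-\theta_k)^2\,\frac{\dd x}x\le CV_k,\qquad\text{and so}\qquad|\theta_{k+1}-\theta_k|\le C\sqrt{V_k}.
$$
It follows that, for every $r>1$,
\begin{equation}\label{flat}
\int_{1/r}^r|m(2^ku)-\theta_k|\,\frac{\dd u}u\to0\qquad\text{as }|k|\to\infty .
\end{equation}

To compare the numbers $\theta_k$ at distant scales, we use the quantity
$$
\Psi(y):=\int\Big(e^{-\Lambda((x,x+y])}-\one_{\{x>y\}}\Big)\Lambda(\dd x)=\int_0^\infty m(uy)\Big(e^{-\int_u^{1+u}m(vy)\,\dd v/v}-\one_{\{u>1\}}\Big)\frac{\dd u}u .
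$$
The integrand with respect to $\dd u$ is bounded in absolute value by $\beta u^{\alpha-1}$ for $u\le1$, and by $\beta^2u^{-2}$ for $u>1$. For $y<y'$, Lemma~\ref{standard}(i) and our hypothesis give
$$
\Psi(y)-\Psi(y')=\E N((y,y'])-\Lambda((y,y'])=0 .
$$
Thus $\Psi$ is constant.

Suppose that $\theta_k\to t$ along a sequence with $|k|\to\infty$. By~\eqref{flat} and dominated convergence, applied to $\Psi(2^k)$, the constant value of $\Psi$ equals
$$
t\int_0^\infty\left(\Big(\frac u{1+u}\Big)^t-\one_{\{u>1\}}\right)\frac{\dd u}u=1-t\int_0^1\frac{1-s^t}{1-s}\,\dd s .
$$
For the equality, substitute $s=u/(1+u)$, so that $\dd u/u=\dd s/s+\dd s/(1-s)$. The right-hand side is strictly decreasing in $t$, so only one value of $t$ is possible. Hence $\theta_k$ converges to one and the same number $\theta_*$ as $k\to+\infty$ and as $k\to-\infty$.

\subsubsection{STEP 4: Conclusion}
Take $\theta=\theta_*$ in~\eqref{loss}, and fix $v$. If $y\in U$ and $vy\notin U$, then $vy$ is within a factor $\max(v,1/v)$ of $2^j$ or of $2^{-j}$. By~\eqref{flat} and Step~3, the inner integral in $R_j(\theta_*)$ thus tends to zero as $j\to\infty$. It is also at most $\beta|\log v|$. By~\eqref{Kmoment} and dominated convergence, $R_j(\theta_*)\to0$.

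Now~\eqref{loss} shows that $V_k=0$ for every $k$. So $m$ is a.e.\ constant on each of the overlapping intervals $(2^k,2^{k+2})$, and hence on $(0,\infty)$.$\hfill\qed$

\section{Appendix}
We collect three standard facts used above.

\begin{lemma}\label{standard}
\leavevmode
\begin{itemize}
\item[(i)] Let $Z$ be an independent set, $\mu(A):=\E|Z\cap A|$ and $v(x,t):=\P(Z\cap(x,x+t]=\emptyset)$. The mean number of points of $Z\cap A$ followed by a gap longer than $s$ is $\int_Av(x,s)\,\mu(\dd x)$. The mean number of those followed by a gap with length in $(s,t]$ is $\int_A\big(v(x,s)-v(x,t)\big)\,\mu(\dd x)$.
\item[(ii)] If $G$ is an entire function without zeros and $|G(z)|\le Ce^{C|z|}$ for some $C$, then $G(z)=G(0)e^{Az}$ for some $A\in\mathbb C$.
\item[(iii)] For $p,q\in(0,1)$, one has $p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\ge2(p-q)^2$.
\end{itemize}
\end{lemma}

Part (i) follows from the Mecke equation \cite[Theorem 4.1]{LP2018} for the Poisson points, and from independence for the other points. Part (ii) is a special case of Hadamard's factorization theorem, and part (iii) is Pinsker's inequality.

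\end{document}
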